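\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}^2}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\ga}{\gamma}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}

\title{Global Well-Posedness and Incompressible Limit for the Two-Dimensional
Compressible Navier--Stokes Equations without Heat Conduction
with Large Bulk Viscosity and Large Initial Data}
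\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the periodic problem for a two-dimensional viscous polytropic gas with zero heat conductivity has a unique global solution for initial data of any size, once the bulk viscosity is large enough. The viscous heating is kept in full, the density may be discontinuous and may vanish, and the divergence of the initial velocity need not be small. Smooth data without vacuum give global smooth solutions. The pressure converges uniformly to a constant, and the gradient of a regular density stays bounded for all time, even with vacuum. We also justify the limit to the inhomogeneous incompressible equations. The proof combines time-layer estimates for the effective viscous flux with a Riccati bound for the pressure and a logarithmic estimate of the strain with an explicit constant.

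\medskip
\noindent\textbf{Keywords:} Compressible Navier--Stokes equations; Zero heat conductivity; Global well-posedness; Incompressible limit; Large initial data; Vacuum
\end{abstract}

\section{Introduction and main results}

We consider a viscous polytropic gas in two dimensions that does not conduct heat. Its density $\rho$, velocity $u=(u^1,u^2)$ and pressure $P$ obey
\begin{equation}\label{ns}
\begin{cases}
\rho_t+\dv(\rho u)=0,\\
(\rho u)_t+\dv(\rho u\otimes u)-\mu\Delta u-(\mu+\lambda)\na\dv u+\na P=0,\\
P_t+\dv(Pu)+(\ga-1)P\dv u=(\ga-1)Q,
\end{cases}
\end{equation}
where $\ga>1$ and
\[
Q=2\mu|\mathcal Du|^2+\lambda(\dv u)^2,\qquad \mathcal Du=\tfrac12(\na u+\na u^{T}),
\]
is the viscous heating. The last equation in \eqref{ns} is the balance of the internal energy $P/(\ga-1)$. Where $\rho>0$, the temperature is proportional to $P/\rho$ and the entropy to $\log(P/\rho^\ga)$. The viscosities are constants with $\mu>0$ and $\mu+\lambda\ge0$, and we put
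\[
\nu:=2\mu+\lambda .
\]
We work on $\T=\mathbb R^2/\mathbb Z^2$ and prescribe
\begin{equation}\label{data}
(\rho,u,P)|_{t=0}=(\rho_0,u_0,P_0).
\end{equation}
Mass, momentum and total energy are conserved. After a Galilean transformation we may, and always do, suppose that
\begin{equation}\label{mom}
\int_{\T}\rho_0u_0\,dx=0 .
\end{equation}

Much less is known about \eqref{ns} than about the barotropic and the heat-conducting systems. Local existence goes back to \cite{VH,Ka}, and Cho--Kim \cite{CK} treated data with vacuum. In one dimension, Liu--Zeng \cite{LZ} studied solutions near a constant state and Li \cite{Li} proved global well-posedness for large data. In three dimensions, global solutions close to a constant state were found by Duan--Ma \cite{DuMa} and Tan--Wang \cite{TW}. For large data there are blow-up criteria, such as that of Huang--Xin \cite{HX}, and the blow-up theorems of Xin \cite{X} and Xin--Yan \cite{XY} for classical solutions with vacuum.

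For barotropic flows in two dimensions, large solutions exist globally if the bulk viscosity grows with the density (Vaigant--Kazhikhov \cite{VK}; see \cite{HL} and the recent works \cite{FHL,LLY}), or if it is a large constant. The second approach is due to Danchin--Mucha \cite{DM1,DM2}, who reached bounded densities with vacuum under a bound on $\nu^{1/2}\|\dv u_0\|_{L^2}$. Lei--Xiong \cite{LX} removed this bound by means of time layers, and Pescatore--Violini \cite{PV} proved uniqueness in the Danchin--Mucha class. Both approaches have lately been extended to heat-conducting gases: see \cite{F1,F2} for a large constant bulk viscosity, and Lei--Song \cite{LS} for a density-dependent bulk viscosity with conductivity $\kappa_0\theta^a$, $\kappa_0>0$. In all these results the heating $Q$ is either absent or enters a parabolic equation.

In \eqref{ns} nothing spreads the heat. The pressure at a particle records the time integral of $|\na u|^2$ along its path, while $\na u$ contains a singular integral of the pressure. To our knowledge, no global result for strong solutions of \eqref{ns} with general large data is available in more than one dimension. The purpose of this paper is to prove one in two dimensions, for large $\nu$.

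We first fix the notation. We write $\int f=\bar f=\int_{\T}f\,dx$ and $\|f\|_p=\|f\|_{L^p(\T)}$. Functions on $\T$ are identified with periodic functions on $\mathbb R^2$, and
\[
[f]_\beta=\sup_{x\ne y}\frac{|f(x)-f(y)|}{|x-y|^\beta},\qquad
\|f\|_{C^\beta}=\|f\|_\infty+[f]_\beta,\qquad \osc f=\sup f-\inf f .
\]
Further, $\dot f=f_t+u\cdot\na f$, $\na^\perp=(-\pa_2,\pa_1)$, $\om=\curl u=\na^\perp\cdot u$, and $\Delta^{-1}f$ is the mean-free solution of $\Delta\phi=f-\bar f$. The total energy, the final pressure and the decay rate are
\begin{equation}\label{const}
E_0:=\int\Big(\frac12\rho_0|u_0|^2+\frac{P_0}{\ga-1}\Big),\qquad
P_*:=(\ga-1)E_0,\qquad \al:=\frac{(\ga-1)P_*}{4\nu}.
\end{equation}

\begin{definition}\label{def}
A triple $(\rho,u,P)$ is a solution of \eqref{ns}--\eqref{data} on $[0,T]$ if
\[
0\le\rho,P\in L^\infty(\T\times(0,T)),\qquad u\in L^2(0,T;W^{1,\infty})\cap H^1(0,T;L^2),\qquad u(0)=u_0,
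\]
and \eqref{ns} holds in the sense of distributions with initial values $\rho_0,\rho_0u_0,P_0$. It is global if this holds for every $T<\infty$.
\end{definition}

Our first theorem gives global existence, uniqueness and the large-time behavior.

\begin{theorem}\label{th1}
Let $0<\beta<1$ and $M\ge1$. There is a constant $\nu_1$, depending only on $\ga,\mu,\beta$ and $M$, with the following property. Let $\nu\ge\nu_1$, and let $\rho_0\ge0$, $P_0\ge0$ and $u_0$ satisfy \eqref{mom},
\begin{equation}\label{H1}
\|\rho_0\|_\infty+\|u_0\|_{H^1}+\|P_0\|_{C^\beta}\le M,\qquad \int\rho_0\ge\frac1M,\qquad E_0\ge\frac1M,
\end{equation}
and, in the sense of distributions,
\begin{equation}\label{H2}
\mu\Delta u_0+(\mu+\lambda)\na\dv u_0-\na P_0=\sqrt{\rho_0}\,g\quad\text{with}\quad\|g\|_2\le M\nu .
\end{equation}
Then \eqref{ns}--\eqref{data} has exactly one global solution. It satisfies
\begin{equation}\label{T1a}
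0\le\rho\le e^{\frac{3\ga+1}{\ga-1}}\|\rho_0\|_\infty\quad\text{in }\T\times(0,\infty),
\end{equation}
\begin{equation}\label{T1b}
P\in L^\infty(0,\infty;C^\beta),\qquad u\in (L^1\cap L^2)(0,\infty;C^{1,\beta}),\qquad \dot u\in L^2(0,\infty;H^1).
\end{equation}
With a constant $C$ depending only on $\ga,\mu,\beta$ and $M$,
\begin{equation}\label{T1c}
\|P(t)-P_*\|_\infty\le C\Big(1+\frac{\nu}{1+t}\Big)e^{-\al t}\quad(t\ge0),\qquad
\|u(t)\|_{H^1}\le C\Big(\frac1\nu+\frac1t\Big)e^{-\al t}\quad(t\ge1).
\end{equation}
As $t\to\infty$, the flow of $u$ converges in $C^1$ to a diffeomorphism $X_\infty$ of $\T$, and $\rho(t)$ converges to $(\rho_0/\det\na X_\infty)\circ X_\infty^{-1}$ in $L^p$ for all $p<\infty$.
\end{theorem}

Higher regularity is propagated with the same threshold.

\begin{theorem}\label{th2}
Let the assumptions of Theorem \ref{th1} hold.

{\rm(i)} If $\rho_0,P_0\in W^{1,r}$ for some $2<r<\infty$, then the solution is strong, and
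\begin{equation}\label{T2}
\sup_{t\ge0}\Big(\|\na\rho\|_r+e^{\al t/2}\|\na P\|_r+\|u\|_{H^2}\Big)+\int_0^\infty\|\na^2u\|_r^2\,dt<\infty .
\end{equation}

{\rm(ii)} If the data are $C^\infty$ and $\rho_0,P_0>0$, then the solution belongs to $C^\infty(\T\times[0,\infty))$. The density and the temperature stay between positive constants, and the entropy stays bounded, uniformly in time.
\end{theorem}

Finally, we let the bulk viscosity tend to infinity.

\begin{theorem}\label{th3}
Fix data that satisfy \eqref{mom}, \eqref{H1} and \eqref{H2} with the same $M$ for all large $\nu$, and let $(\rho^\nu,u^\nu,P^\nu)$ be the solutions of Theorem \ref{th1}. Then
\begin{equation}\label{T3}
\int_0^\infty\|\dv u^\nu\|_2^2\,dt\le C\,\frac{\log\nu}{\nu}.
\end{equation}
Every sequence $\nu\to\infty$ has a subsequence along which $\rho^\nu\to\rho$ weakly-$*$ in $L^\infty(\T\times(0,\infty))$, and $u^\nu\to u$ weakly in $L^2(0,\infty;H^1)$ and strongly in $C([\tau,T];L^2)$ for all $0<\tau<T$. The limit is a weak solution of
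\begin{equation}\label{ins}
\rho_t+\dv(\rho u)=0,\qquad(\rho u)_t+\dv(\rho u\otimes u)-\mu\Delta u+\na\Pi=0,\qquad\dv u=0,
\end{equation}
with initial density $\rho_0$ and initial momentum $\rho_0u_0$, the momentum equation being tested against divergence-free fields.
\end{theorem}

\begin{remark}
Condition \eqref{H2} is the usual compatibility condition \cite{CK}, with the bound natural for data independent of $\nu$. If $\inf\rho_0>0$, $u_0\in H^2$ and $P_0\in H^1$, it holds automatically for all $\nu\ge\mu$, with $M$ independent of $\nu$. In particular, \emph{every} smooth datum with positive density and temperature generates a global smooth solution when $\nu$ is large. With vacuum, \eqref{H2} holds for all $\nu$ if $\Delta u_0$, $\na\dv u_0$ and $\na P_0$ lie in $\sqrt{\rho_0}\,L^2$. No smallness of $\dv u_0$ is required in either case. The density and the temperature may jump, but the pressure is continuous.
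\end{remark}

\begin{remark}
For barotropic flows with vacuum, $\|\na\rho\|_r$ grows at least exponentially \cite[Theorem 1.5]{LX}. By \eqref{T2}, this does not happen for \eqref{ns}. The reason is that a particle at low pressure is heated while it is compressed, and so reaches the pressure $P_*$ after a bounded compression.
\end{remark}

\begin{remark}
When vacuum is present, our theorems concern \eqref{ns} in the variables $(\rho,u,P)$. By \eqref{T1c} the pressure eventually becomes positive in the vacuum region as well, where no finite temperature corresponds to it. There is thus no conflict with \cite{X,XY}, whose classical solutions have $P=0$ in the vacuum region. We make no claim about arbitrary $\nu$, or about other domains.
\end{remark}

We now describe the proof. Put $q=P-P_*$, and let $G=\nu\dv u-q$ be the effective viscous flux. The starting point is the method of Lei--Xiong \cite{LX}. Following an observation of Huang--Li \cite{HL}, they pair $G$ with the Jacobian of $u$ by Hardy--BMO duality. This gives Hoff's estimates \cite{H} without a logarithm, so that one can insert a time weight and forget the initial value of $\nu\|\dv u\|_2^2$. We show that this survives the heating, even if $P$ is as large as $\nu$. Three further points are needed.

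First, the density bound no longer follows from the monotonicity of the pressure law. We obtain it from the inequality $Q\ge(\nu-\mu)(\dv u)^2$, which makes the negative part of $q$ decay along each path. No upper bound for $P$ is used.

Second, since $\rho_0$ is rough and $\dv u_0$ is not small, our bound for the heat released at a particle in the initial layer is of order $\nu$. However, the pressure equation has the Riccati form
\[
\dot q=-\frac{q^2}{\nu}-\frac{\ga P_*}{\nu}\,q+\cdots ,
\]
and the time-layer estimates show that the omitted terms are negligible after the layer. This gives $q\le\frac65\nu/t$ and
\[
\frac1\nu\int_0^\infty\osc q\,dt\le\frac65\log\nu+C .
\]

Third, the omitted terms include $\nu^{-2}|\na^2\Delta^{-1}q|^2$. The damping dominates this term only while $\log[q]_\beta\ll\nu^{1/2}$. But $\log[q]_\beta$ may grow like $\exp(c\,\nu^{-1}\int\osc q\,dt)$, which is a power of $\nu$, so the value of $c$ decides the matter. We show that $c=1/\pi$ is admissible for every $\beta$. The resulting exponent $6/(5\pi)$ is less than $1/2$, and the estimates close.

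The paper is arranged as follows. Section 2 collects the tools. Section 3 contains the bounds for the density and the pressure, and Section 4 the estimates of higher order. The theorems are proved in Section 5.

\section{Preliminaries}

System \eqref{ns} couples two transport equations, whose sources depend on $(\rho,P,\na u)$, to a strongly parabolic system for $u$. The local theory of such systems \cite{VH,Ka} gives the following.

\begin{lemma}\label{loc}
Let $m\ge3$ be an integer and $(\rho_0,u_0,P_0)\in H^m$ with $\inf\rho_0>0$. There is $T_0>0$, depending only on $\ga,\mu,\lambda,m,\inf\rho_0$ and the $H^m$ norm of the data, such that \eqref{ns}--\eqref{data} has a unique solution in $C([0,T_0];H^m)$ with $\rho>0$ and $u\in L^2(0,T_0;H^{m+1})$.
\end{lemma}

For vector fields $a$ and $b$, set
\[
\cJ(a,b):=\dv a\,\dv b-\pa_ja^k\pa_kb^j=\det(\na a^1,\na b^2)+\det(\na b^1,\na a^2).
\]
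The next lemma lists three standard inequalities. The last one follows from \cite{CLMS} and the duality between the Hardy space and BMO.

\begin{lemma}\label{std}
Let $\phi,a,b\in H^1$. Then $\|\phi\|_4^2\le C\|\phi\|_2\|\phi\|_{H^1}$. If $0\le\rho\le\hat\rho$, $\int\rho\ge1/M$ and $\int\rho a=0$, then
\begin{equation}\label{poin}
\|a\|_{H^1}\le C(\hat\rho,M)\|\na a\|_2 .
\end{equation}
For smooth $\phi,a,b$,
\begin{equation}\label{hardy}
\Big|\int\phi\,\cJ(a,b)\Big|\le C\|\na\phi\|_2\|\na a\|_2\|\na b\|_2 .
\end{equation}
\end{lemma}

The following estimate is a version of an inequality of Hao--Shao--Wei--Zhang for the Stokes system (see \cite[Section 2]{HSWZ}). We include a proof. Here $|x|$ is the distance to $0$ in $\T$.

\begin{lemma}\label{sup}
Let $0\le\rho\le\hat\rho$, $a\in H^1$ and $\phi=K*(\rho a)$, where $|K(x)|+|x||\na K(x)|\le C_0/|x|$. Then
\[
\|\phi\|_\infty^2\le C(C_0,\hat\rho)\big(\|\phi\|_2\|\na a\|_2+\|\sqrt\rho\,a\|_2^2\big).
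\]
\end{lemma}

\begin{proof}
Let $0<\delta\le1/8$, and let $j_\delta$ be a standard mollifier supported in $|x|\le\delta$. The kernel $K-j_\delta*K$ is bounded by $C/|x|$ for $|x|\le2\delta$ and by $C\delta/|x|^2$ elsewhere. Let $D$ be the disc with center $x$ and radius $2\delta$. Then
\[
|\phi(x)|\le\frac C\delta\|\phi\|_2+C\|\rho a\|_2+C\int_D\frac{\rho|a|}{|x-y|}\,dy .
\]
Let $a_D$ be the mean of $a$ over $D$. H\"older's inequality and $\|a-a_D\|_{L^4(D)}\le C\delta^{1/2}\|\na a\|_2$ give
\[
\int_D\frac{\rho|a-a_D|}{|x-y|}\,dy\le C\delta\|\na a\|_2 .
\]
For every $\varepsilon>0$ we have $\int_D\rho|x-y|^{-1}dy\le2\pi\hat\rho\varepsilon+\varepsilon^{-1}\int_D\rho$. Optimizing in $\varepsilon$,
\[
|a_D|\int_D\frac{\rho}{|x-y|}\,dy\le C|a_D|\Big(\int_D\rho\Big)^{1/2}\le C\|\sqrt\rho\,a\|_2+C\delta\|\na a\|_2 .
\]
Thus $\|\phi\|_\infty\le C(\delta^{-1}\|\phi\|_2+\delta\|\na a\|_2+\|\sqrt\rho\,a\|_2)$. If $0<\|\phi\|_2\le\|\na a\|_2/64$, choose $\delta^2=\|\phi\|_2/\|\na a\|_2$. Otherwise choose $\delta=1/8$ and use $\|\phi\|_2\le C\|\rho a\|_2$.
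\end{proof}

Next comes a logarithmic estimate of Beale--Kato--Majda type \cite{BKM}, in which we keep the leading constant. The computation is familiar from the two-dimensional Euler equations \cite{BC,KS}.

\begin{lemma}\label{log}
Let $\phi\in C^\beta$ and $0<b<\infty$ with $\|\phi\|_\infty\le b$. For every unit vector $e$,
\[
\|(e\cdot\na)^2\Delta^{-1}\phi\|_\infty\le\frac{\osc\phi}{\pi\beta}\,\log^+\frac{[\phi]_\beta}{b}+C(\beta)\,b .
\]
\end{lemma}

\begin{proof}
The Green function of $\T$ is smooth away from $0$, and in $|y|\le1/4$ it differs from $\frac1{2\pi}\log|y|$ by a smooth function. Let $y=y(s,\theta)$ have length $s$ and make the angle $\theta$ with $e$. Then
\[
(e\cdot\na)^2\Delta^{-1}\phi(x)=-\frac1{2\pi}\int_0^{1/4}I(s)\frac{ds}{s}+O(\|\phi\|_\infty),\qquad
I(s)=\int_0^{2\pi}\phi(x+y)\cos2\theta\,d\theta .
\]
We may subtract any constant from $\phi$ in $I(s)$, and $\int_0^{2\pi}|\cos2\theta|\,d\theta=4$. Hence
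\[
|I(s)|\le\min\{2\osc\phi,\ 4[\phi]_\beta s^\beta\}.
\]
It remains to split the integral at $s=\min\{1/4,(b/[\phi]_\beta)^{1/\beta}\}$.
\end{proof}

All decay estimates will be expressed through the function
\[
h(t):=\frac{\al}{e^{\al t}-1},\qquad t>0 .
\]

\begin{lemma}\label{hl}
Let $0<\al\le1$. Then $h'=-h^2-\al h$, and
\begin{gather}
\max\{\al,t^{-1}\}e^{-\al t}\le h(t)\le\min\big\{t^{-1},\,(\al+t^{-1})e^{-\al t}\big\},\qquad(\al t)^2h(t)\le2\al,\label{h1}\\
\int_t^\infty(h^2+\al h)\,ds=h(t),\qquad\int_1^\infty h\,ds\le\log\frac2\al,\qquad\int_0^\infty\al s\,h\,ds=\frac{\pi^2}6,\label{h2}\\
h(s)\le(1+t-s)e^{\al(t-s)}h(t)\qquad\text{for }1\le s\le t.\label{h3}
\end{gather}
\end{lemma}

\begin{proof}
These are direct computations. For \eqref{h3}, integrate $(\log h)'\ge-t^{-1}-\al$.
\end{proof}

\section{A Priori Estimates I: Upper Bounds of $\rho$ and $P$}

Throughout this section, $(\rho,u,P)\in C([0,T];H^m)$, $m\ge6$, is a solution with $\rho>0$ whose data satisfy $P_0\ge0$, \eqref{mom}, \eqref{H1} and \eqref{H2}. We set
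\[
q:=P-P_*,\qquad G:=\nu\dv u-q,\qquad N(t):=[q(t)]_\beta,
\]
\[
A^2:=\mu\|\om\|_2^2+\frac1\nu\|G\|_2^2,\qquad B:=\|\sqrt\rho\,\dot u\|_2,\qquad Z:=\|\na\dot u\|_2 .
\]
The momentum equation reads
\begin{equation}\label{me}
\rho\dot u=\na G+\mu\na^\perp\om .
\end{equation}
For a parameter $\ell\ge1$, let $\eta(t):=\ell\,h(1+t)$. Note that $\eta\le\ell$. We assume that, on $[0,T]$,
\begin{equation}\label{boot}
\int_0^T\|G\|_\infty dt\le\nu,\qquad\|q(t)\|_\infty\le\nu\eta(t),\qquad\log(e+N(t))\le\nu^{2/5}.
\end{equation}
The aim of the section is the following improvement.

\begin{proposition}\label{prop}
There are $\ell\ge1$ and $\nu_1$, depending only on $\ga,\mu,\beta$ and $M$, such that for $\nu\ge\nu_1$ the inequalities \eqref{boot} imply the same inequalities with all right-hand sides divided by $2$.
\end{proposition}

Below, $c$ and $C$ are positive constants depending only on $\ga,\mu,\beta,M$, while $C_\ell$ may depend on $\ell$ as well. We always take $\nu$ large in terms of $\ga,\mu,\beta,M,\ell$. In particular, $\nu\ge\max\{e,2\mu,\ell^3\}$ and $\al\le1$. Observe that $c\le P_*\le C$ and $c\le\nu\al\le C$. Time integrals of quantities built from the solution are restricted to $[0,T]$.

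We begin with the energy and the density. Write $q_-=\max\{-q,0\}$.

\begin{lemma}\label{l1}
We have $P\ge0$ and
\begin{equation}\label{en}
\bar G=-\bar q=\frac{\ga-1}2\|\sqrt\rho\,u\|_2^2\le P_*,\qquad\|q\|_1\le2P_*,\qquad\int_0^TA^2dt\le C .
\end{equation}
Moreover, \eqref{T1a} holds on $[0,T]$, and
\begin{equation}\label{qm}
\|q_-(t)\|_\infty\le P_*e^{-2\al t}+\frac{\ga P_*}\nu\int_0^te^{-2\al(t-s)}\|G\|_\infty\,ds .
\end{equation}
\end{lemma}

\begin{proof}
Since $2|\mathcal Du|^2\ge(\dv u)^2$, we have $Q\ge(\nu-\mu)(\dv u)^2\ge\frac\nu2(\dv u)^2$. Hence $P\ge0$. Conservation of energy gives the first two claims in \eqref{en}. Testing \eqref{me} with $u$,
\[
\frac12\frac d{dt}\|\sqrt\rho\,u\|_2^2+A^2=-\frac1\nu\int Gq\le\frac{2P_*}\nu\|G\|_\infty ,
\]
and the third claim follows from \eqref{boot}.

At a point where $q<0$ we have $P+q_-=P_*$ and $\nu\dv u=G-q_-$. Therefore
\begin{align*}
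\nu\dot P&\ge-\ga P(G-q_-)+\frac{\ga-1}2(G-q_-)^2\\
&\ge\Big(\ga P+\frac{\ga-1}2q_-\Big)q_--\big(\ga P+(\ga-1)q_-\big)|G|
\ge\frac{\ga-1}2P_*q_--\ga P_*|G| .
\end{align*}
Integration along particle paths gives \eqref{qm}. By \eqref{qm} and \eqref{boot},
\begin{equation}\label{qmi}
\frac1\nu\int_0^T\|q_-\|_\infty dt\le\frac{(1+\ga)P_*}{2\al\nu}=\frac{2(\ga+1)}{\ga-1}.
\end{equation}
Since $\dot\rho/\rho=-(G+q)/\nu\le(|G|+q_-)/\nu$, we obtain \eqref{T1a}.
\end{proof}

As $\int\rho u=\int\rho\dot u=0$, we may now apply \eqref{poin} to $u$ and $\dot u$. Let
\[
\cR:=(\dv u)^2+\frac{\dot P}{\nu},\qquad f(t):=\ell\eta^2 .
\]
Then $\eta^2+\eta^3\le2f$, and $\int_0^\infty f\,dt\le\ell^3\le\nu$ by \eqref{h2}.

\begin{lemma}\label{l2}
The following inequalities hold:
\begin{gather}
\|\na G\|_2+\|\na\om\|_2\le CB,\qquad A+\|G\|_{H^1}\le C(B+\eta),\label{b1}\\
\|\na u\|_2^2\le C\big(A^2+\min\{\eta/\nu,\eta^2\}\big),\qquad\|\na u\|_2^4\le C(A^4+f),\label{b2}\\
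\nu\|\cR\|_2^2+\|\na u\|_4^4\le C\big(A^2B^2+A^4+\nu^{-2}B^2+f\big).\label{b3}
\end{gather}
\end{lemma}

\begin{proof}
The first bound in \eqref{b1} follows from \eqref{me}. Since $\nu\dv u=(G-\bar G)+(q-\bar q)$, it yields $\|\na u\|_2\le C(B+\eta)$. By \eqref{en} and \eqref{poin}, $|\bar G|\le C\|\sqrt\rho\,u\|_2\le C\|\na u\|_2$, which completes \eqref{b1}. From \eqref{en} and \eqref{boot},
\begin{equation}\label{qp}
\|q/\nu\|_p^p\le\min\{2P_*\eta^{p-1}/\nu,\ \eta^p\},\qquad p=2,4,
\end{equation}
and \eqref{b2} follows.

Write $Q=\nu(\dv u)^2+2\mu S$, where $S:=|\mathcal Du|^2-(\dv u)^2$. Then
\begin{equation}\label{Pd}
\dot P=-\ga(P_*+q)\dv u+(\ga-1)\big(\nu(\dv u)^2+2\mu S\big),
\end{equation}
so that
\[
\nu\|\cR\|_2^2\le C\big(\nu\|\dv u\|_4^4+\nu\|q/\nu\|_4^4+\nu^{-1}\|\dv u\|_2^2+\nu^{-1}\|\na u\|_4^4\big).
\]
Here $\nu\|q/\nu\|_4^4\le Cf$ by \eqref{qp}. Lemma \ref{std} and \eqref{b1} give
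\begin{gather*}
\nu\|G/\nu\|_4^4\le C\nu^{-2}A^2(\nu A^2+B^2),\qquad\|\om\|_4^4\le CA^2B^2,\\
\nu^{-1}\|\dv u\|_2^2\le C(\nu^{-2}A^2+\eta^2)\le C(\nu^{-2}B^2+f).
\end{gather*}
Together with $\|\na u\|_4\le C(\|\om\|_4+\|\dv u\|_4)$, these prove \eqref{b3}.
\end{proof}

We next derive the two differential inequalities for the velocity, along the lines of \cite[Section 3]{LX}. The heating enters only through $\cR$.

\begin{lemma}\label{l3}
Let $\Psi:=B^2-2\int G\,\cJ(u,u)$. Then
\begin{gather}
(A^2)'+B^2\le C(A^4+f),\label{d1}\\
\Psi'+cZ^2\le C\big((1+A^2)B^2+A^4+f\big),\label{d2}\\
|\Psi-B^2|\le\tfrac12B^2+C(A^4+f).\label{d3}
\end{gather}
\end{lemma}

\begin{proof}
Differentiating $\dot u=u_t+u\cdot\na u$, we find
\begin{equation}\label{id}
\curl\dot u=\dot\om+\om\dv u,\qquad\dv\dot u=\frac{\dot G}\nu+\cR-\cJ(u,u).
\end{equation}
Test \eqref{me} with $\dot u$ and use \eqref{id}:
\[
\frac12(A^2)'+B^2=\frac1{2\nu}\int G^2\dv u-\frac\mu2\int\om^2\dv u+\int G\,\cJ(u,u)-\int G\cR .
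\]
By Lemma \ref{std} and \eqref{b1}, the first three terms on the right are at most
\[
CA(B+\eta)\|\na u\|_2+CB\|\na u\|_2^2 .
\]
By \eqref{b3}, the last one is at most
\[
\sqrt\nu A\|\cR\|_2\le CA\big(AB+A^2+\nu^{-1}B+\sqrt f\big).
\]
In the last three products we estimate the leading factor by $A\le C(B+\sqrt f)$. Young's inequality and \eqref{b2} then give \eqref{d1} for large $\nu$. Inequality \eqref{d3} follows from \eqref{hardy}, \eqref{b1} and \eqref{b2}.

For \eqref{d2} we apply $\pa_t+\dv(u\,\cdot)$ to \eqref{me}, as in \cite{H}. For any scalar $\phi$,
\[
\pa_t\pa_j\phi+\dv(u\,\pa_j\phi)=\pa_j(\dot\phi+\phi\dv u)-\pa_k(\phi\,\pa_ju^k).
\]
Testing the result with $\dot u$, we get
\[
\frac12(B^2)'+\mu\|\curl\dot u\|_2^2=-\int\dot G\dv\dot u-\int G\,\cJ(u,\dot u)+\mu\int\om\,\pa_j^\perp u^k\pa_k\dot u^j .
\]
The material derivative of $\na u$ is $\na\dot u-(\na u)^2$. Since $\cJ(u,u)=2\det\na u$, it follows that
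\[
(\pa_t+u\cdot\na)\cJ(u,u)+\cJ(u,u)\dv u=2\cJ(u,\dot u).
\]
Hence $\frac d{dt}\int G\cJ(u,u)=\int\dot G\cJ(u,u)+2\int G\cJ(u,\dot u)$. Inserting \eqref{id} and using \eqref{hardy}, we arrive at
\begin{align*}
\frac12\Psi'+\mu\|\curl\dot u\|_2^2+\frac1\nu\|\dot G\|_2^2
&=-\int\dot G\cR-3\int G\,\cJ(u,\dot u)+\mu\int\om\,\pa_j^\perp u^k\pa_k\dot u^j\\
&\le\frac1{2\nu}\|\dot G\|_2^2+\frac\nu2\|\cR\|_2^2+CZ\big(B\|\na u\|_2+\|\na u\|_4^2\big).
\end{align*}
By \eqref{id} again,
\[
Z^2\le\|\curl\dot u\|_2^2+C\big(\nu^{-2}\|\dot G\|_2^2+\|\cR\|_2^2+\|\na u\|_4^4\big).
\]
Now \eqref{d2} follows from Young's inequality, \eqref{b2}, \eqref{b3} and $\eta\le\nu$.
\end{proof}

\begin{lemma}\label{l4}
We have
\begin{gather}
\sup_{[0,T]}A^2+\int_0^TB^2dt\le C\nu,\qquad\sup_{[0,T]}B^2+\int_0^TZ^2dt\le C\nu^2,\label{e1}\\
\sup_{t\le3}tA^2+\int_0^3(tB^2+t^2Z^2)\,dt\le C_\ell,\label{e2}\\
A^2(t)+\int_t^{t+1}(B^2+Z^2)\,ds\le C_\ell\,h(t)^2\qquad\text{for }1\le t\le T.\label{e3}
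\end{gather}
\end{lemma}

\begin{proof}
By \eqref{H1} and \eqref{H2}, $A^2(0)\le C\nu$ and $B(0)\le M\nu$. Since $\int_0^TA^2dt\le C$, Gr\"onwall's inequality in \eqref{d1} gives the first half of \eqref{e1}. Integrating \eqref{d2} and using \eqref{d3} gives the second half.

For the time layer, multiply \eqref{d1} by $t$:
\[
(tA^2)'+tB^2\le A^2+CA^2\cdot tA^2+Ctf .
\]
This bounds $tA^2$ and $\int_0^3tB^2dt$ by $C_\ell$. Consequently $\int_0^3(tA^4+t^2A^2B^2)\,dt\le C_\ell$. Multiplying \eqref{d2} by $t^2$ and using \eqref{d3}, we complete \eqref{e2}.

By \eqref{b1} and \eqref{d1}, $(A^2)'+c_1A^2\le CA^2\cdot A^2+Cf$, with $c_1>0$ independent of $\nu$ and $\ell$. Hence, for $t\ge1$,
\[
A^2(t)\le Ce^{-c_1(t-1)}A^2(1)+C\ell^3\int_1^te^{-c_1(t-s)}h(s)^2ds .
\]
We have $A^2(1)\le C_\ell h(1)^2$, and $\al\le c_1/4$ for large $\nu$. So \eqref{h3} gives $A^2(t)\le C_\ell h(t)^2$. Integrating \eqref{d1} over $(t,t+2)$, we get $\int_t^{t+2}B^2ds\le C_\ell h(t)^2$. Multiplying \eqref{d2} by $s-t$ and integrating over the same interval, we get
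\[
\int_{t+1}^{t+2}Z^2ds\le C_\ell h(t)^2\le C_\ell h(t+1)^2 .
\]
The range $1\le t\le2$ in \eqref{e3} is covered by \eqref{e2}.
\end{proof}

To pass to sup norms, we separate the part of the velocity that is driven by the pressure, a device going back to \cite{H}:
\[
v:=\frac1\nu\na\Delta^{-1}q,\qquad w:=u-v,\qquad V:=\|\na v\|_\infty,\qquad Y:=(AZ+B^2+\eta^2)^{1/2}.
\]

\begin{lemma}\label{l5}
For $2\le r<\infty$,
\begin{equation}\label{w1}
\|\na w\|_\infty+\nu^{-1/4}\|G\|_\infty\le CY,\qquad\|\na G\|_r+\|\na^2w\|_r\le C(r)Z .
\end{equation}
For $0<t\le T$,
\begin{gather}
\int_0^TY^2ds\le C\nu,\qquad\int_t^TY^2ds\le C_\ell h(t),\qquad\int_t^TY\,ds\le C_\ell\,e^{-\al t}\log\nu,\label{w2}\\
V\le C\eta\,(\nu^{2/5}+\al t),\qquad\int_t^TV^2ds\le C_\ell\,\nu^{4/5}h(1+t).\label{w3}
\end{gather}
In particular, $\int_0^T\|G\|_\infty dt\le C_\ell\nu^{1/4}\log\nu\le\nu/2$ for large $\nu$.
\end{lemma}

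\begin{proof}
We have $\curl w=\om$ and $\dv w=(G-\bar G)/\nu$, so $\|\na w\|_2\le CA$. By \eqref{me},
\[
G-\bar G=\Delta^{-1}\dv(\rho\dot u),\qquad\mu\om=\Delta^{-1}\curl(\rho\dot u),\qquad\Delta w=\nu^{-1}\na G+\na^\perp\om .
\]
Thus $G-\bar G$ and the entries of $\na w$ are obtained from $\rho\dot u$ by linear combinations, with bounded coefficients, of the operators $\pa_i\pa_j\pa_k\Delta^{-2}$. Their kernels satisfy the hypothesis of Lemma \ref{sup}. Using $\|G\|_2\le\sqrt\nu A$ and \eqref{b1}, we obtain the first part of \eqref{w1}. The second follows from the Calder\'on--Zygmund inequality and $\|\rho\dot u\|_r\le C(r)Z$.

The first bound in \eqref{w2} follows from \eqref{en}, \eqref{e1} and the Cauchy--Schwarz inequality. In the same way, \eqref{en}, \eqref{e2} and \eqref{e3} give
\[
\int_0^1sY^2ds\le C_\ell,\qquad\int_t^{t+1}Y^2ds\le C_\ell h(t)^2\quad(t\ge1).
\]
For $t\ge1$, sum over unit intervals and use \eqref{h2}. This gives
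\[
\int_t^TY^2ds\le C_\ell h(t),\qquad\int_t^TY\,ds\le C_\ell\min\{\log\nu,\ \nu h(t)\}\le C_\ell e^{-\al t}\log\nu,
\]
where the last step distinguishes $\al t\le1$ from $\al t\ge1$. For $t<1$ we add
\[
\int_t^1Y^2ds\le\frac{C_\ell}t\le C_\ell h(t),\qquad\int_0^{1/\nu}Y\,ds\le C,\qquad\int_{1/\nu}^1Y\,ds\le C_\ell\sqrt{\log\nu}.
\]

Finally, apply Lemma \ref{log} with $b=\nu\eta$. By \eqref{h1}, $b\ge ce^{-\al t}$, so $\log^+(N/b)\le\log(e+N)+C+\al t$. Since $\osc q\le2\nu\eta$, we find, for every unit vector $e$,
\begin{equation}\label{strain}
\beta\,\|e\cdot(\na v)e\|_\infty\le\frac{\osc q}{\pi\nu}\log(e+N)+C\eta\,(1+\al t).
\end{equation}
The matrix $\na v$ is symmetric, so \eqref{strain} and \eqref{boot} give the pointwise bound for $V$. The integral bound follows from \eqref{h1} and \eqref{h2}.
\end{proof}

We can now bound the pressure. Substituting $\nu\dv u=G+q$ in \eqref{Pd} yields
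\begin{equation}\label{qe}
\dot q+\frac{\ga P_*}\nu q=\cF:=-\frac{q^2}\nu+\frac{(\ga-2)Gq-\ga P_*G+(\ga-1)G^2}{\nu}+2(\ga-1)\mu S .
\end{equation}

\begin{lemma}\label{l6}
There is a constant $C_1$, independent of $\ell$, such that for large $\nu$
\begin{equation}\label{p1}
\|q(t)\|_\infty\le C_1\nu\,h(1+t),\qquad\frac1\nu\int_0^T\osc q\,dt\le\frac65\log\nu+C .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{qe}, \eqref{w1} and Young's inequality,
\begin{equation}\label{ric}
\dot q\le-\frac{19}{20}\,\frac{q^2}\nu-\frac{\ga P_*}\nu q+\sigma(t),\qquad\sigma:=C\big(Y^2+\nu^{-3/4}Y+V^2\big).
\end{equation}
Let $\Sigma(t):=\int_t^T\sigma\,ds$. Since $e^{-\al t}\le C\nu h(t)$, the bounds \eqref{w2} and \eqref{w3} give, for large $\nu$,
\[
\Sigma(t)\le C_\ell\nu^{4/5}h(t)\le\frac1{20}\nu h(t),\qquad\Sigma(0)\le C\nu+C_\ell\nu^{4/5}\le C\nu .
\]
By \eqref{ric}, $\dot q\le\sigma$ wherever $q>0$. Therefore
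\begin{equation}\label{p2}
q\le\|q(0)\|_\infty+\Sigma(0)\le C\nu .
\end{equation}

Fix a particle path and let $y(t):=q+\Sigma(t)$ along it. At any time when $y\ge\frac65\nu h$, we have $q\ge\frac{23}{20}\nu h$, and so
\[
y'\le-\frac{19}{20}\Big(\frac{23}{20}\Big)^2\nu h^2-\frac{23}{20}\ga P_*h<-\frac65\nu(h^2+\al h)=\frac65\nu h' .
\]
Here we used $\frac{19}{20}(\frac{23}{20})^2>\frac54$ and $\nu\al<\ga P_*/4$. Since $h(0+)=\infty$, the function $y$ starts below $\frac65\nu h$ and can never cross it. Thus
\begin{equation}\label{p3}
q\le\frac65\nu h(t).
\end{equation}

For the negative part, let $\Gamma(s):=\int_s^T\|G\|_\infty dt$. Lemma \ref{l5} gives $\Gamma(s)\le C_\ell\nu^{1/4}e^{-\al s}\log\nu$. Integrating by parts in \eqref{qm}, we get, for large $\nu$,
\begin{equation}\label{p4}
\|q_-(t)\|_\infty\le P_*e^{-2\al t}+\frac C\nu\Big(e^{-2\al t}\Gamma(0)+2\al\int_0^te^{-2\al(t-s)}\Gamma(s)\,ds\Big)\le2P_*e^{-\al t}.
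\end{equation}
Now use \eqref{p2} for $t\le1$, \eqref{p3} for $t\ge1$, and \eqref{p4}. With Lemma \ref{hl}, these give the first part of \eqref{p1}. They also give
\[
\frac1\nu\int_0^T\osc q\,dt\le C+\frac65\int_1^\infty h\,dt\le\frac65\log\nu+C .\qedhere
\]
\end{proof}

From now on we fix $\ell:=\max\{1,2C_1\}$, and we write $C$ for $C_\ell$. It remains to control $N$. Put $k:=\eta+Y+V$. By Lemmas \ref{hl} and \ref{l5},
\begin{equation}\label{k}
\|\na u\|_\infty\le Ck,\qquad\int_0^Tk^2dt\le C\nu,\qquad\int_0^Tk\,dt\le C\nu^{2/5}\log\nu .
\end{equation}

\begin{lemma}\label{l7}
For large $\nu$, $\ \log(e+N(t))\le C\nu^{6/(5\pi)}\log\nu$ on $[0,T]$.
\end{lemma}

\begin{proof}
Morrey's inequality, \eqref{w1} with $r=2/(1-\beta)$, and Schauder's estimate give
\begin{equation}\label{hol}
[G]_\beta+[\na w]_\beta\le CZ,\qquad[\na v]_\beta\le CN/\nu .
\end{equation}
The product rule applied to \eqref{qe} then shows that
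\begin{equation}\label{Fb}
[\cF]_\beta\le C\big(\eta+Y+V/\nu\big)N+C(\nu^{-1}+k)Z .
\end{equation}
Let $\Lambda(t):=\sup_{|e|=1}\|e\cdot(\na u)e\|_\infty$. Two distinct particle paths $X_1,X_2$ in $\mathbb R^2$ satisfy $\frac d{dt}|X_1-X_2|\ge-\Lambda|X_1-X_2|$. By \eqref{qe}, the quotient
\[
\varphi(t):=\frac{|q(X_1(t),t)-q(X_2(t),t)|}{|X_1(t)-X_2(t)|^\beta}
\]
obeys $\varphi'+\frac{\ga P_*}\nu\varphi\le\beta\Lambda N+[\cF]_\beta$. Integrate and take the supremum over all pairs of paths. For $0\le a\le\ga P_*/\nu$ we obtain
\begin{equation}\label{Nint}
e^{at}N(t)\le N(0)+\int_0^te^{as}\big(\beta\Lambda N+[\cF]_\beta\big)\,ds .
\end{equation}

Take $a=0$. By \eqref{e1}, \eqref{e3} and \eqref{k},
\[
C\int_0^T(\nu^{-1}+k)Z\,dt\le C\nu^{3/2}\le\nu^2
\]
for large $\nu$. Inserting \eqref{strain}, \eqref{w1} and \eqref{Fb} in \eqref{Nint}, we find
\[
e+N(t)\le\mathcal N(t):=e+M+\nu^2+\int_0^t\Big(\frac{\osc q}{\pi\nu}\log(e+N)+k_1\Big)N\,ds,
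\]
where $k_1:=C\big(\eta(1+\al t)+Y+V/\nu\big)$. By \eqref{h2}, \eqref{w2} and \eqref{k}, $\int_0^Tk_1dt\le C\log\nu$. Since
\[
(\log\mathcal N)'\le\frac{\osc q}{\pi\nu}\log\mathcal N+k_1,
\]
Gr\"onwall's inequality and \eqref{p1} give
\[
\log\mathcal N(t)\le C(\log\nu)\exp\Big(\frac1{\pi\nu}\int_0^T\osc q\,ds\Big)\le C\nu^{6/(5\pi)}\log\nu .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
Lemma \ref{l5} improves the first inequality in \eqref{boot}. Lemma \ref{l6} and the choice of $\ell$ improve the second. Since $\pi>3$, we have $6/(5\pi)<2/5$, so Lemma \ref{l7} improves the third for large $\nu$.
\end{proof}

\section{A Priori Estimates II: Higher Order Estimates}

In this section $\nu\ge\nu_1$ is fixed, and $(\rho,u,P)$ is a solution as in Section 3 that satisfies \eqref{boot}. Constants $C_\nu$ depend on $\ga,\mu,\beta,M$ and $\nu$, but not on $T$ or $\inf\rho_0$.

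\begin{lemma}\label{l8}
We have
\begin{equation}\label{s1}
\sup_{[0,T]}e^{\al t/2}N+\int_0^T\big(\|u\|_{C^{1,\beta}}+\|u\|_{C^{1,\beta}}^2+\|\dot u\|_{H^1}^2+\|u_t\|_2^2\big)\,dt\le C_\nu .
\end{equation}
For $2<r<\infty$ there is a constant $C'$, depending in addition on $r$ and $\|(\na\rho_0,\na P_0)\|_r$, such that
\begin{equation}\label{s2}
\sup_{[0,T]}\big(\|\na\rho\|_r+e^{\al t/2}\|\na P\|_r+\|u\|_{H^2}\big)+\int_0^T\|\na^2u\|_r^2\,dt\le C' .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{e1}, \eqref{e3}, \eqref{h1} and \eqref{k},
\begin{equation}\label{s3}
\int_0^Tk\,dt+\int_0^Te^{\al t}Z^2dt+\int_0^Te^{\al t/2}(1+k)Z\,dt\le C_\nu .
\end{equation}
Take $a=\al/2$ in \eqref{Nint} and use $\Lambda\le Ck$ and \eqref{Fb}. Gr\"onwall's inequality gives $e^{\al t/2}N\le C_\nu$. By \eqref{poin} and \eqref{hol},
\[
\|u\|_{C^{1,\beta}}\le C(Z+N),\qquad\|\dot u\|_{H^1}\le CZ,\qquad\|u_t\|_2\le CZ+\|u\|_2\|\na u\|_\infty .
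\]
Since $\|u\|_2\le C_\nu$ by \eqref{b2} and \eqref{e1}, this proves \eqref{s1}.

By \eqref{w1}, $\|\na^2u\|_r+\|\na G\|_r\le C(r)(Z+\|\na q\|_r)$. Differentiating \eqref{qe} and the continuity equation in $x$, we obtain
\begin{gather*}
\frac d{dt}\|\na q\|_r+\frac{\ga P_*}\nu\|\na q\|_r\le C(r)k\|\na q\|_r+C(r)(1+k)Z,\\
\frac d{dt}\|\na\rho\|_r\le C(r)k\|\na\rho\|_r+C(r)(Z+\|\na q\|_r).
\end{gather*}
In view of \eqref{s3}, the first inequality bounds $e^{\al t/2}\|\na q\|_r$, and the second then bounds $\|\na\rho\|_r$. Finally, $\|u\|_{H^2}\le C(B+\|\na q\|_2)$, so \eqref{s2} follows from \eqref{e1}.
\end{proof}

\begin{lemma}\label{l9}
On $\T\times[0,T]$ we have $\rho\ge e^{-C_\nu}\inf\rho_0$. Moreover, $\sup_{[0,T]}\|(\rho,u,P)\|_{H^m}$ is bounded in terms of $\ga,\mu,\beta,M,\nu,m$, $\inf\rho_0$, the $H^m$ norm of the data and an upper bound for $T$.
\end{lemma}

\begin{proof}
The lower bound follows from \eqref{s1} and the continuity equation. In the rest of the proof, constants may depend on all the listed quantities. By \eqref{boot} and by \eqref{s2} with $r=4$, the norms $\|(\rho,\rho^{-1},u,P)\|_\infty$ and $\|\na\rho\|_4$ are bounded. Let $\cL:=\mu\Delta+(\mu+\lambda)\na\dv$ and
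\[
\mathcal E:=1+\|(\rho,P)\|_{H^m}^2-\sum_{|\zeta|=m-1}\int\cL\pa^\zeta u\cdot\pa^\zeta u .
\]
By \eqref{poin}, $\mathcal E$ is equivalent to $1+\|(\rho,u,P)\|_{H^m}^2$. Moser's product estimates in the two transport equations give
\[
\frac d{dt}\|(\rho,P)\|_{H^m}^2\le C(1+\|\na u\|_\infty)\big(\mathcal E+\mathcal E^{1/2}\|\na^{m+1}u\|_2\big).
\]
For $|\zeta|=m-1$, apply $\pa^\zeta$ to $u_t-\rho^{-1}\cL u=-u\cdot\na u-\rho^{-1}\na P$ and test with $-\cL\pa^\zeta u$. The $H^{m-1}$ norm of the right-hand side is at most $C\mathcal E^{1/2}$. For any $\varepsilon>0$, the commutator satisfies
\begin{align*}
\|[\pa^\zeta,\rho^{-1}]\cL u\|_2&\le C\big(\|\na\rho\|_4\|\na^mu\|_4+\|\na^{m-1}\rho^{-1}\|_4\|\na^2u\|_4\big)\\
&\le\varepsilon\|\na^{m+1}u\|_2+C_\varepsilon(1+\|\na^2u\|_4)\mathcal E^{1/2}.
\end{align*}
Summing, we get
\[
\mathcal E'+c\|\na^{m+1}u\|_2^2\le C\big(1+\|\na u\|_\infty^2+\|\na^2u\|_4^2\big)\mathcal E .
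\]
The coefficient is integrable by Lemma \ref{l8}, and Gr\"onwall's inequality concludes the proof.
\end{proof}

\section{Proofs of Theorems \ref{th1}--\ref{th3}}

We first treat smooth data with positive density and then approximate. Let $\nu_1$ be the constant of Proposition \ref{prop} with $M$ replaced by $2M$. We enlarge it so that the last two inequalities in \eqref{boot} are strict at $t=0$ for all data satisfying \eqref{H1} with $2M$. This is possible because $\nu\eta(0)\ge\nu/e$.

\begin{proof}[Proof of Theorem \ref{th1}]
\emph{Step 1. Smooth data.} Suppose that the data are $C^\infty$, that $\rho_0>0$, and that the hypotheses hold with $2M$. For $m\ge6$, let $T^*$ be the maximal existence time of the $H^m$ solution from Lemma \ref{loc}. The three quantities in \eqref{boot} are continuous in time, and the inequalities are strict initially. By Proposition \ref{prop}, \eqref{boot} holds for every $T<T^*$. Lemmas \ref{l9} and \ref{loc} then exclude $T^*<\infty$. As $m$ is arbitrary, the solution is global and smooth, and all estimates of Sections 3 and 4 hold with $T=\infty$.

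\emph{Step 2. General data.} With a standard mollifier $j_\varepsilon$, let
\[
\rho_0^\varepsilon=j_\varepsilon*\rho_0+\varepsilon,\qquad P_0^\varepsilon=j_\varepsilon*P_0+\varepsilon,\qquad u_0^\varepsilon=j_\varepsilon*u_0-c_\varepsilon,
\]
where the constant vector $c_\varepsilon\to0$ is chosen to preserve \eqref{mom}. Then
\[
\cL u_0^\varepsilon-\na P_0^\varepsilon=j_\varepsilon*(\sqrt{\rho_0}\,g)=:\sqrt{\rho_0^\varepsilon}\,g^\varepsilon .
\]
By the Cauchy--Schwarz inequality, $|g^\varepsilon|^2\le j_\varepsilon*|g|^2$, and so $\|g^\varepsilon\|_2\le M\nu$. For small $\varepsilon$ these data satisfy the hypotheses with $2M$, and their energies converge to $E_0$. Step 1 provides global smooth solutions $(\rho^\varepsilon,u^\varepsilon,P^\varepsilon)$.

Fix $T<\infty$. By \eqref{s1}, $u^\varepsilon$ is bounded in $L^2(0,T;C^{1,\beta})\cap H^1(0,T;L^2)$ and $P^\varepsilon$ in $L^\infty(0,T;C^\beta)$. By \eqref{e1} and \eqref{b2}, $u^\varepsilon$ is also bounded in $L^\infty(0,T;H^1)$. The pressure equation then bounds $P^\varepsilon_t$ in $L^2(0,T;H^{-1})$. The Aubin--Lions--Simon lemma \cite{Si} and a diagonal argument give a subsequence such that, for every $T$,
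\[
u^\varepsilon\to u\ \text{ in }L^2(0,T;C^1)\cap C([0,T];L^2),\qquad P^\varepsilon\to P\ \text{ in }C(\T\times[0,T]),
\]
and $\rho^\varepsilon\to\rho$ weakly-$*$ in $L^\infty$. The density enters \eqref{ns} linearly, and the heating converges in $L^1(0,T;L^\infty)$. Hence the limit is a global solution. It inherits \eqref{T1a} from Lemma \ref{l1} and \eqref{T1b} from \eqref{s1}. It inherits \eqref{T1c} from \eqref{p1}, \eqref{b2}, \eqref{e3} and \eqref{h1}.

Since $u\in L^1(0,\infty;C^{1,\beta})$, its flow $X(t)$ is bounded in $C^{1,\beta}$ and converges in $C^1$, and $\det\na X$ stays between positive constants. The same holds for the inverse flow. So the limit $X_\infty$ is a diffeomorphism. The convergence of the density follows from $\rho(t)=(\rho_0/\det\na X(t))\circ X(t)^{-1}$ by approximating $\rho_0$ in $L^p$ with continuous functions.

\emph{Step 3. Uniqueness.} We use Lagrangian coordinates, in the spirit of \cite{Da}. Let $(\rho_i,u_i,P_i)$, $i=1,2$, be two solutions on $[0,T]$ in the sense of Definition \ref{def} with the same data. Their flows $X_i$ are bi-Lipschitz. Put
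\[
F_i=\na X_i,\quad J_i=\det F_i,\quad U_i=u_i\circ X_i,\quad\Pi_i=P_i\circ X_i,\quad W_i=\na U_i\,F_i^{-1}.
\]
Then $F_i$, $F_i^{-1}$ and $\Pi_i$ are bounded, $(\rho_i\circ X_i)J_i=\rho_0$, and
\begin{gather*}
\rho_0\,\pa_tU_i=\dv\Big(J_i\big[\mu W_i+((\mu+\lambda)\tr W_i-\Pi_i)I\big]F_i^{-T}\Big),\\
\pa_t\Pi_i=-\ga\Pi_i\tr W_i+(\ga-1)Q(W_i),\qquad\pa_tF_i=\na U_i ,
\end{gather*}
where $Q(W)$ is the quadratic form that defines the heating. Let $\delta$ denote the difference of the two solutions, and let $b:=1+\|\na u_1\|_\infty+\|\na u_2\|_\infty\in L^2(0,T)$. We have $|\delta W-\na\delta U\,F_1^{-1}|\le Cb|\delta F|$. Testing the difference of the momentum equations with $\delta U$, and using $\mu+\lambda\ge0$, gives
\[
\frac d{dt}\|\sqrt{\rho_0}\,\delta U\|_2^2+c\|\na\delta U\|_2^2\le C\big(b^2\|\delta F\|_2^2+\|\delta\Pi\|_2^2\big).
\]
Moreover,
\[
|\pa_t\delta\Pi|\le Cb\big(|\delta\Pi|+|\na\delta U|+b|\delta F|\big),\qquad\pa_t\delta F=\na\delta U .
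\]
Hence $\mathcal G:=\|\sqrt{\rho_0}\,\delta U\|_2^2+\|\delta F\|_2^2+\|\delta\Pi\|_2^2$ satisfies
\[
\mathcal G'+\frac c2\|\na\delta U\|_2^2\le Cb^2\mathcal G,\qquad\mathcal G(0)=0 .
\]
Therefore $\mathcal G=0$ and $\na\delta U=0$. Since $\int\rho_0>0$, it follows that $\delta U=0$. Thus $X_1=X_2$, and the solutions coincide.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
In case (i), $\rho_0^\varepsilon$ and $P_0^\varepsilon$ are bounded in $W^{1,r}$. So \eqref{s2} holds uniformly in $\varepsilon$ and passes to the limit.

In case (ii), the solution is the smooth one of Step 1, by uniqueness. The density stays between positive constants by \eqref{T1a} and Lemma \ref{l9}. The pressure is bounded by \eqref{T1c}. Since
\[
(\pa_t+u\cdot\na)(P\rho^{-\ga})=(\ga-1)Q\rho^{-\ga}\ge0,
\]
it also has a positive lower bound. The claims about the temperature and the entropy follow.
\end{proof}

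\begin{proof}[Proof of Theorem \ref{th3}]
The constants in \eqref{en}, \eqref{b2}, \eqref{qp}, \eqref{e2} and \eqref{e3} do not depend on $\nu$. The bounds they yield pass to the solutions of Theorem \ref{th1} by lower semicontinuity. Since $\int_0^\infty\eta\,dt\le C\log\nu$,
\[
\int_0^\infty\|\dv u^\nu\|_2^2dt\le\frac C\nu\int_0^\infty(A^2+\eta)\,dt\le C\,\frac{\log\nu}\nu,\qquad\int_0^\infty\|u^\nu\|_{H^1}^2dt\le C .
\]
This proves \eqref{T3}. For $0<\tau<T$, the velocities $u^\nu$ are bounded in $L^\infty(\tau,T;H^1)$ and $\dot u^\nu$ in $L^2(\tau,T;H^1)$. So $u^\nu_t$ is bounded in $L^2(\tau,T;L^{4/3})$. Together with \eqref{T1a} and \cite{Si}, this gives a subsequence with the stated convergences, and $\dv u=0$ by \eqref{T3}.

Test the momentum equation with a divergence-free field in $C_c^\infty(\T\times[0,\infty))$. The terms $\na\dv u^\nu$ and $\na P^\nu$ drop out, and the viscous term converges weakly. The terms containing $\rho^\nu u^\nu$ and $\rho^\nu u^\nu\otimes u^\nu$ converge on $(\tau,\infty)$. Their contribution from $(0,\tau)$ is $O(\tau)$ uniformly in $\nu$, because mass and kinetic energy are bounded. Letting $\nu\to\infty$ and then $\tau\to0$, we obtain the momentum equation in \eqref{ins} with initial value $\rho_0u_0$. The continuity equation is handled in the same way.
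\end{proof}

\end{document}
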